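\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\bF}{\mathfrak{f}}
\newcommand{\ssub}{\Sigma^{\rm sub}}
\newcommand{\scrit}{\Sigma^{\rm crit}}

\begin{document}

\title[A short proof of the CLT for BMC]{A short proof of the central limit theorem for bifurcating Markov chains under $L^2$-ergodic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bifurcating Markov chain (BMC) describes a trait passed down a binary genealogical tree. We give a short and elementary proof of the central limit theorem of Bitseki Penda and Delmas for additive functionals of an $L^2$-ergodic BMC. The functional is written exactly as a sum of one-generation increments, which are replaced one at a time by Gaussian variables. The argument needs no structural hypothesis on the transition kernel, and it applies to functions in $L^2$ instead of $L^4$. The same decomposition gives the critical and super-critical regimes. We also identify a condition on the first generations which is necessary and sufficient, and which is missing from the original statement.
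\end{abstract}

\maketitle

\section{Introduction}

In a bifurcating Markov chain (BMC), each individual has two children, whose traits are drawn jointly from a law depending on the trait of their mother. Such models come from the statistics of cell lineages: see Cowan and Staudte \cite{CS} for the bifurcating autoregressive process (BAR), and Guyon \cite{Guyon} for the general theory. The fluctuations of their additive functionals depend on the rate $\alpha$ at which the trait mixes along a random lineage. There are three regimes, according to the sign of $2\alpha^2-1$. Bitseki Penda and Delmas established them under pointwise ergodic conditions in \cite{BD1}, and under $L^2$-ergodic conditions in \cite{BD2}.

\medskip

Our purpose is to give a simpler proof of the main result of \cite{BD2}, the sub-critical central limit theorem \cite[Theorem~3.1]{BD2}. (All references to \cite{BD2} are to its arXiv version.) The original proof cuts the tree at an intermediate generation and applies the martingale central limit theorem to the contributions of whole subtrees. It computes the bracket from second moment formulas on the tree, and it checks the Lindeberg condition by bounding the nine terms of a fourth moment expansion. These estimates require functions in $L^4(\mu)$, where $\mu$ is the invariant law, and three multilinear inequalities on the kernel \cite[Assumption~2.4~(i)]{BD2}.

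We need none of these steps, and neither of these two hypotheses. Let $\cq$ be the kernel of the trait along a random lineage, and let $\tilde f_k$ be the centered function applied to generation $n-k$. The recursion
\[
h_k=2^{-k/2}\tilde f_k+\sqrt2\,\cq h_{k-1}
\]
turns the functional, with no remainder, into a sum $\sum_m\xi_m(h_{n-m})$. Given the earlier generations, $\xi_m(h)$ is a normalized sum of independent centered variables. Its conditional characteristic function is continuous in $h\in L^2(\mu)$, uniformly in $m$. Its Gaussian limit therefore only has to be checked for one bounded function $h$ at a time, and Taylor's formula does this. The only probabilistic limit theorem we quote is L\'evy's continuity theorem. The critical and super-critical cases follow with little extra work.

One correction to the statement is needed. The hypotheses of \cite{BD2} give no control on a fixed number $k_0$ of initial generations, and for some sequences of functions these generations make the functional diverge, see Remark~\ref{rem:counter}. We prove the theorem without restriction for the sum over the generations from $k_0$ on. For the complete sum, we prove that it holds if and only if the contribution of the first $k_0$ generations tends to $0$. Thus we obtain the conclusion of \cite[Theorem~3.1]{BD2} in every case in which it is true. The condition is automatic for the average of a function over a generation or over the tree.

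\medskip

The ingredients have a history. The three regimes go back to Kesten and Stigum \cite{KS} for branching processes with finitely many types. In that setting, expanding a linear functional into centered one-step contributions is classical, see Asmussen and Keiding \cite{AK}. The recentering of characteristics in \cite{IKM,KSH} is a form of the same idea, and so is our recursion. It replaces the Poisson equation, which leaves a non-negligible term on the last generation, as observed in \cite{BD1}. For BMC under pointwise conditions, conditionally centered sums were shown to be asymptotically Gaussian in \cite{Guyon}, and asymptotically independent across generations in \cite{DM}; see also \cite{B}. Successive conditioning of a characteristic function is the classical route to limit theorems for martingales. For related results in continuous time, see \cite{AM,RSZ,DH}, and \cite{CZ}, which uses Stein's method and fourth moments. What we add is that the expansion, combined with the continuity estimate \eqref{eq:lip}, reduces the whole $L^2$ theory to one generation and one bounded function.

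\medskip

Section~\ref{sec:model} contains the model, the assumptions and the notations. The theorems are stated in Section~\ref{sec:results} and applied to the symmetric BAR in Section~\ref{sec:bar}. The main theorem is proved in Section~\ref{sec:proof}, and the two other regimes are treated in Section~\ref{sec:other}.

\section{Model and assumptions}\label{sec:model}

\subsection{Bifurcating Markov chains}

Let $\G_n=\{0,1\}^n$ be the $n$-th generation of the binary tree $\T=\bigcup_{n\geq0}\G_n$, with $\G_0=\{\emptyset\}$, and let $\T_n=\bigcup_{m\le n}\G_m$. The children of $u\in\T$ are $u0$ and $u1$. Let $S$ be a measurable space and $\cp$ a probability kernel from $S$ to $S^2$. All functions are measurable, and real-valued unless stated otherwise. We write $\langle\lambda,f\rangle=\int f\,d\lambda$, and $\cp g(x)=\int g(x,y,z)\,\cp(x,dy,dz)$ for $g$ defined on $S^3$.

\begin{defi}[\cite{Guyon}]
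A process $X=(X_u,u\in\T)$, with filtration $\ch_n=\sigma(X_u,u\in\T_n)$, is a BMC with kernel $\cp$ and initial distribution $\nu$ if $X_\emptyset$ has law $\nu$ and if, for every $n$, the pairs $(X_{u0},X_{u1})$, $u\in\G_n$, are conditionally independent given $\ch_n$, with respective laws $\cp(X_u,\cdot)$.
\end{defi}

From now on $X$ is such a process. The trait along a uniformly chosen lineage is a Markov chain with kernel $\cq$, where:
\[
\cq f(x)=\frac12\int\big(f(y)+f(z)\big)\,\cp(x,dy,dz).
\]

\subsection{Assumptions}

Let $\mu$ be a probability measure with $\mu\cq=\mu$. We denote by $\|\cdot\|$ the norm of $L^2(\mu)$, on which $\cq$ is a contraction, and we set $\tilde f=f-\langle\mu,f\rangle$. The main theorem uses two assumptions, taken from \cite[Assumptions 2.4~(ii) and 2.7]{BD2}.

\begin{hyp}\label{hyp:nu}
For some $k_0\in\N$ and some finite $K$, we have $\nu\cq^{k_0}\le K\mu$.
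\end{hyp}

\begin{hyp}\label{hyp:erg}
For some $\alpha\in(0,1)$ and some finite $M$, we have:
\begin{equation}\label{eq:erg}
\|\cq^n\tilde f\|\le M\alpha^n\|f\|\qquad\text{for all } f\in L^2(\mu),\ n\in\N.
\end{equation}
\end{hyp}

The two other regimes need a second spectral gap, as in \cite[Assumption~2.8]{BD2}.

\begin{hyp}\label{hyp:gap}
There are $\alpha\in(0,1)$, finitely many distinct complex numbers $\alpha_j=\alpha\theta_j$ with $|\theta_j|=1$, $j\in J$, non-zero projectors $\crr_j$ on the complexification of $L^2(\mu)$, and a sequence $\beta_n\to0$, such that:
\begin{equation}\label{eq:gap}
\Big\|\alpha^{-n}\cq^n\tilde f-\sum_{j\in J}\theta_j^n\,\crr_jf\Big\|\le\beta_n\|f\|\qquad\text{for all } f\in L^2(\mu),\ n\in\N.
\end{equation}
\end{hyp}

\begin{rem}\label{rem:proj}
By \eqref{eq:gap}, the sequence $(\alpha_j^{-n}\cq^n\tilde f,\ n\in\N)$ is bounded and has Ces\`aro limit $\crr_jf$. Hence $\cq\crr_j=\alpha_j\crr_j$ and $\langle\mu,\crr_jf\rangle=0$, and the family $(\alpha_j,\crr_j)_{j\in J}$ is stable under complex conjugation. By the uniform boundedness principle each $\crr_j$ is bounded, so Assumption~\ref{hyp:gap} implies Assumption~\ref{hyp:erg}.
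\end{rem}

The correlation between sisters enters through the symmetric bilinear form:
\[
b(g,h)=\frac12\int\big(g(y)h(z)+h(y)g(z)\big)\,\mu(dx)\,\cp(x,dy,dz),
\]
which is written $\langle\mu,\cp(g\otimes_{\rm sym}h)\rangle$ in \cite{BD2}. It is the integral of $g(y)h(z)$ against a probability measure whose two marginals equal $\mu\cq=\mu$. Thus $|b(g,h)|\le\|g\|\,\|h\|$.

\subsection{Notations for sums over several generations}

For a finite set $U\subset\T$, let $M_U(f)=\sum_{u\in U}f(X_u)$. Let $\bF=(f_\ell,\ell\in\N)$ be a sequence of functions which is bounded in $L^2(\mu)$. The functional studied in \cite{BD2}, where it is denoted by $N_{n,\emptyset}(\bF)$, is:
\[
\boxed{N_n(\bF)=2^{-n/2}\sum_{m=0}^nM_{\G_m}(\tilde f_{n-m}).}
\]
It equals $2^{-n/2}M_{\G_n}(\tilde f)$ for $\bF=(f,0,0,\ldots)$, and $2^{-n/2}M_{\T_n}(\tilde f)$ for $\bF=(f,f,\ldots)$. For $n\ge k_0$ we write $N_n(\bF)=B_n(\bF)+N_n^{[k_0]}(\bF)$, with:
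\[
B_n(\bF)=2^{-n/2}\sum_{m=0}^{k_0-1}M_{\G_m}(\tilde f_{n-m}),
\qquad
N_n^{[k_0]}(\bF)=2^{-n/2}\sum_{m=k_0}^{n}M_{\G_m}(\tilde f_{n-m}).
\]

\begin{rem}\label{rem:B}
Let $S_0=\{x:\ \lim_\ell2^{-\ell/2}f_\ell(x)=0\}$. Then $\mu(S_0)=1$, because $\sum_\ell2^{-\ell}f_\ell^2$ is $\mu$-integrable. Moreover $B_n(\bF)\to0$ on the event that the finitely many traits of the generations before $k_0$ lie in $S_0$. So $B_n(\bF)\to0$ a.s.\ in each of the following cases.
\begin{itemize}
\item[(a)] $\sup_\ell|f_\ell(x)|<\infty$ for all $x$. This covers $(f,0,0,\ldots)$ and $(f,f,\ldots)$.
\item[(b)] $\nu\ll\mu$, since then every $X_u$ has a law absolutely continuous with respect to $\mu$.
\item[(c)] $\bF$ is arbitrary, but each $f_\ell$ is replaced by its $\mu$-version $f_\ell\mathbf 1_{S_0}$.
\end{itemize}
\end{rem}

\section{Main results}\label{sec:results}

\subsection{The sub-critical case: $2\alpha^2<1$}

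The limiting variance found in \cite{BD1,BD2} is $\ssub(\bF)=\ssub_1(\bF)+2\ssub_2(\bF)$, where:
\begin{align*}
\ssub_1(\bF)&=\sum_{\ell\ge0}2^{-\ell}\langle\mu,\tilde f_\ell^2\rangle+\sum_{\ell,r\ge0}2^{r-\ell}\,b(\cq^r\tilde f_\ell,\cq^r\tilde f_\ell),\\
\ssub_2(\bF)&=\sum_{0\le\ell<k}2^{-\ell}\langle\mu,\tilde f_k\,\cq^{k-\ell}\tilde f_\ell\rangle+\sum_{\substack{0\le\ell<k\\ r\ge0}}2^{r-\ell}\,b(\cq^r\tilde f_k,\cq^{k-\ell+r}\tilde f_\ell).
\end{align*}

\begin{theo}\label{th:sub}
Suppose that Assumptions~\ref{hyp:nu} and~\ref{hyp:erg} hold with $\alpha<1/\sqrt2$, and let $\bF$ be bounded in $L^2(\mu)$. The series defining $\ssub(\bF)$ converge absolutely, and:
\[
N_n^{[k_0]}(\bF)\xrightarrow[n\to\infty]{\rm(d)}\mathcal N\big(0,\ssub(\bF)\big).
\]
The same convergence holds for $N_n(\bF)$ if and only if $B_n(\bF)\to0$ in probability. In particular it holds in all the cases of Remark~\ref{rem:B}.
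\end{theo}

Thus, for every $f\in L^2(\mu)$, both $|\G_n|^{-1/2}M_{\G_n}(\tilde f)$ and $|\T_n|^{-1/2}M_{\T_n}(\tilde f)$ have centered Gaussian limits, with variances $\ssub(f,0,0,\ldots)$ and $\ssub(f,f,\ldots)/2$.

\begin{rem}\label{rem:counter}
The condition on $B_n(\bF)$ does not appear in \cite[Theorem~3.1]{BD2}. In \cite[Remark~5.2]{BD2} it is deduced from boundedness in $L^4(\mu)$, but this deduction fails in general. Take $S=[0,1]$, $\mu$ the Lebesgue measure, $\cp(x,\cdot)=\mu\otimes\mu$ and $\nu=\delta_0$. All the hypotheses of that theorem hold, with $k_0=1$ and any $\alpha$. The continuous functions $f_\ell(x)=2^\ell(1-16^\ell x)_+$ satisfy $\langle\mu,f_\ell^4\rangle\le1$. Yet $B_n(\bF)=2^{-n/2}(2^n-\langle\mu,f_n\rangle)\to\infty$. Since $N_n^{[k_0]}(\bF)$ converges in distribution, $N_n(\bF)\to\infty$ in probability.
\end{rem}

\subsection{The critical case: $2\alpha^2=1$}

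We set:
\[
\scrit(\bF)=\sum_{k,\ell\ge0}2^{-(k+\ell)/2}\sum_{j\in J}\theta_j^{\ell-k}\,b\big(\crr_jf_k,\overline{\crr_jf_\ell}\big).
\]
By Remark~\ref{rem:proj}, this series converges absolutely, and the sum over $j$ is real and symmetric in $(k,\ell)$. Separating the terms $k=\ell$ gives the expression used in \cite[Theorem~3.2]{BD2}.

\begin{theo}\label{th:crit}
Suppose that Assumptions~\ref{hyp:nu} and~\ref{hyp:gap} hold with $\alpha=1/\sqrt2$, and let $\bF$ be bounded in $L^2(\mu)$. Then:
\[
n^{-1/2}N_n^{[k_0]}(\bF)\xrightarrow[n\to\infty]{\rm(d)}\mathcal N\big(0,\scrit(\bF)\big).
\]
The same convergence holds for $n^{-1/2}N_n(\bF)$ if and only if $n^{-1/2}B_n(\bF)\to0$ in probability.
\end{theo}

\subsection{The super-critical case: $2\alpha^2>1$}

The last statement corresponds to \cite[Lemma~3.3 and Theorem~8.1]{BD2}.

\begin{theo}\label{th:super}
Suppose that Assumptions~\ref{hyp:nu} and~\ref{hyp:gap} hold with $\alpha>1/\sqrt2$. For $f\in L^2(\mu)$ and $j\in J$, the martingale $\big((2\alpha_j)^{-n}M_{\G_n}(\crr_jf),\ n\ge k_0\big)$ has a limit $M_{\infty,j}(f)$, a.s.\ and in $L^2(\P)$. If $\bF$ is bounded in $L^2(\mu)$, then:
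\[
(2\alpha^2)^{-n/2}N_n^{[k_0]}(\bF)-\sum_{\ell\ge0}(2\alpha)^{-\ell}\sum_{j\in J}\theta_j^{n-\ell}M_{\infty,j}(f_\ell)\xrightarrow[n\to\infty]{L^2(\P)}0.
\]
With $N_n(\bF)$ in place of $N_n^{[k_0]}(\bF)$, this convergence holds in probability if and only if $(2\alpha^2)^{-n/2}B_n(\bF)\to0$ in probability.
\end{theo}

\begin{rem}\label{rem:local}
The proofs use \eqref{eq:erg} and \eqref{eq:gap} only for the functions $f_\ell$. Apart from this, they use that $\|\cq^n\tilde f\|\to0$ for all $f\in L^2(\mu)$, and that the $\crr_j$ are bounded with $\cq\crr_j=\alpha_j\crr_j$. So the regime is determined by the rate of the functions under study, which may be faster than the rate of $\cq$.
\end{rem}

\section{Application to the symmetric BAR}\label{sec:bar}

Let $a\in(0,1)$, $\cq(x,\cdot)=\mathcal N(ax,1-a^2)$ and $\cp(x,dy,dz)=\cq(x,dy)\cq(x,dz)$. Then $\mu=\mathcal N(0,1)$, and Assumption~\ref{hyp:nu} holds with $k_0=1$ when $\nu$ is a Dirac mass. The orthonormal Hermite polynomials satisfy $\cq H_r=a^rH_r$, and $b(g,h)=\langle\mu,\cq g\,\cq h\rangle$.

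Let $f\in L^2(\mu)$ with $\tilde f=\sum_{r\ge d}c_rH_r$, where $d\ge1$. By Parseval's identity, this function satisfies \eqref{eq:erg} and \eqref{eq:gap} with $\alpha=a^d$, $\beta_n=a^n$, and a single projector, the orthogonal projection on $H_d$. By Remark~\ref{rem:local}, we obtain the following.
\begin{itemize}
\item If $2a^{2d}<1$, then $2^{-n/2}M_{\G_n}(\tilde f)$ has a centered Gaussian limit with variance $\sum_{r\ge d}c_r^2(1-a^{2r})/(1-2a^{2r})$.
\item If $2a^{2d}=1$, then $(n2^n)^{-1/2}M_{\G_n}(\tilde f)$ has a centered Gaussian limit with variance $c_d^2/2$.
\item If $2a^{2d}>1$, then $(2a^d)^{-n}M_{\G_n}(\tilde f)$ converges in $L^2(\P)$.
\end{itemize}
For even functions one can take $d=2$. This gives the transition at $a^2=1/\sqrt2$ seen in the simulations of \cite[Section~4.2]{BD2}. The same dependence on the first non-zero spectral coefficient is known in continuous time \cite{RSZ}.

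\section{Proof of Theorem \ref{th:sub}}\label{sec:proof}

In Sections~\ref{sec:dec} and~\ref{sec:gauss}, Assumptions~\ref{hyp:nu} and~\ref{hyp:erg} hold with an arbitrary $\alpha\in(0,1)$. The letter $C$ stands for finite constants depending only on $K$ and $k_0$.

Since $\E[M_{\G_{m+1}}(g)\,|\,\ch_m]=2M_{\G_m}(\cq g)$ for $g\geq0$, we have:
\begin{equation}\label{eq:one}
2^{-m}\,\E[M_{\G_m}(g)]=\langle\nu\cq^m,g\rangle\le K\langle\mu,g\rangle\qquad\text{for } g\ge0,\ m\ge k_0.
\end{equation}
In particular, from generation $k_0$ on, functions only need to be defined $\mu$-a.e.

\subsection{Decomposition along the generations}\label{sec:dec}

Set $A=\sqrt2\,\cq$. For $h\in L^2(\mu)$, let $Z_m(h)=2^{-m/2}M_{\G_m}(h)$. We define $\xi_{k_0}(h)=Z_{k_0}(h)$ and, for $m>k_0$:
\begin{equation}\label{eq:xi}
\xi_m(h)=Z_m(h)-Z_{m-1}(Ah)=2^{-m/2}\sum_{u\in\G_{m-1}}\big(h(X_{u0})+h(X_{u1})-2\cq h(X_u)\big).
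\end{equation}
Given $\ch_{m-1}$, the terms of this sum are independent and centered. Hence $\xi_m(h)$ has conditional mean $0$ and conditional variance $V_m(h)=2^{-(m-1)}M_{\G_{m-1}}(\Gamma h)$, where:
\[
\Gamma h(x)=\frac12\int\big(h(y)+h(z)-2\cq h(x)\big)^2\,\cp(x,dy,dz).
\]
The map $\sigma(h)=\langle\mu,\Gamma h\rangle^{1/2}$ is a seminorm, and expanding the square gives:
\begin{equation}\label{eq:sigma}
\sigma(h)^2=\|h\|^2-\|Ah\|^2+b(h,h)\le2\|h\|^2.
\end{equation}
Apply \eqref{eq:one} to $V_m(h)$ if $m>k_0$, and to $\xi_{k_0}(h)^2\le M_{\G_{k_0}}(h^2)$ if $m=k_0$. This yields:
\begin{equation}\label{eq:L2}
\E[\xi_m(h)^2]^{1/2}\le C\|h\|\qquad\text{for all } m\ge k_0.
\end{equation}

With the sequence $\bF$ we associate $g_k=2^{-k/2}\tilde f_k$, $h_{-1}=0$ and, for $k\geq 0$:
\begin{equation}\label{eq:h}
\boxed{h_k=g_k+Ah_{k-1}=\sum_{\ell=0}^kA^{k-\ell}g_\ell.}
\end{equation}

\begin{lem}\label{lem:dec}
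For $n\ge k_0$, we have $N_n^{[k_0]}(\bF)=\sum_{m=k_0}^n\xi_m(h_{n-m})$.
\end{lem}

\begin{proof}
As $g_{n-m}=h_{n-m}-Ah_{n-m-1}$ and $h_{-1}=0$, we have:
\[
N_n^{[k_0]}(\bF)=\sum_{m=k_0}^nZ_m(g_{n-m})=\sum_{m=k_0}^nZ_m(h_{n-m})-\sum_{m=k_0+1}^nZ_{m-1}(Ah_{n-m}).\qedhere
\]
\end{proof}

The case $\bF=(f,0,0,\ldots)$ gives a law of large numbers for $f\in L^2(\mu)$:
\begin{equation}\label{eq:lln}
2^{-n}M_{\G_n}(f)-\langle\mu,f\rangle=\sum_{m=k_0}^n2^{-m/2}\,\xi_m(\cq^{n-m}\tilde f)\xrightarrow[n\to\infty]{L^2(\P)}0.
\end{equation}
Indeed, by \eqref{eq:L2} the norm of this sum is at most $C\sum_{m\le n}2^{-m/2}\|\cq^{n-m}\tilde f\|$, which tends to $0$ by dominated convergence.

\subsection{Gaussian approximation}\label{sec:gauss}

For $m>k_0$ and $h\in L^2(\mu)$, we set:
\[
\Delta_m(h)=\E\big[e^{i\xi_m(h)}\,\big|\,\ch_{m-1}\big]-e^{-\sigma(h)^2/2}
\quad\text{and}\quad
\varepsilon_m(h)=\sup_{0<t\le1}t^{-2}\,\E|\Delta_m(th)|.
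\]
Only $t=1$ matters for Theorem~\ref{th:sub}. The other values will serve in the critical case.

\begin{lem}\label{lem:one}
We have $\varepsilon_m(h)\le C\|h\|^2$, and $\lim_{m\to\infty}\varepsilon_m(h)=0$ uniformly for $h$ in any compact subset of $L^2(\mu)$.
\end{lem}

\begin{proof}
The functions $x\mapsto e^{ix}-ix$ and $x\mapsto e^{-x^2/2}$ have derivatives of modulus at most $|x|$. So each of them varies by at most $|x-y|(|x|+|y|)$ between two reals $x$ and $y$. Use the first at $\xi_m(h)$ and $\xi_m(g)$, which are conditionally centered, and the second at $\sigma(h)$ and $\sigma(g)$. With the Cauchy--Schwarz inequality, \eqref{eq:L2} and \eqref{eq:sigma}, we get:
\begin{equation}\label{eq:lip}
\E|\Delta_m(h)-\Delta_m(g)|\le C\,\|h-g\|\,\big(\|h\|+\|g\|\big).
\end{equation}
The right-hand side is homogeneous of degree $2$. Taking $g=0$ thus gives the first claim, and the same right-hand side bounds $|\varepsilon_m(h)-\varepsilon_m(g)|$. The functions $\varepsilon_m$ are therefore equicontinuous on $L^2(\mu)$, and it suffices to prove $\varepsilon_m(h)\to0$ for $h$ in a dense set.

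Let $h$ be bounded and $0<t\le1$. If $Y$ is centered and $|Y|\le c$, comparing both terms with $1-\E[Y^2]/2$ shows that $|\E[e^{iY}]-e^{-\E[Y^2]/2}|\le c^3+c^4$. Apply this, conditionally on $\ch_{m-1}$, to each of the $2^{m-1}$ independent terms of $\xi_m(th)$ in \eqref{eq:xi}, with $c=4t2^{-m/2}\|h\|_\infty$. Since $|\prod z_u-\prod z'_u|\le\sum|z_u-z'_u|$ for numbers in the closed unit disc, we obtain:
\[
\Big|\E\big[e^{i\xi_m(th)}\,\big|\,\ch_{m-1}\big]-e^{-t^2V_m(h)/2}\Big|\le C_h\,t^2\,2^{-m/2},
\]
where $C_h$ depends only on $\|h\|_\infty$. Hence $\varepsilon_m(h)\le C_h2^{-m/2}+\E|V_m(h)-\sigma(h)^2|$. This tends to $0$ by \eqref{eq:lln}, applied to the bounded function $\Gamma h$.
\end{proof}

The errors made in successive generations add up.

\begin{lem}\label{lem:all}
Let $n>k_0$, $0<t\le1$ and $v_n=\sum_{k=0}^{n-k_0-1}\sigma(h_k)^2$. Then:
\[
\E\Big|\E\big[e^{itN_n^{[k_0]}(\bF)}\,\big|\,\ch_{k_0}\big]-e^{-t^2v_n/2}\Big|\le C\,t\,\|h_{n-k_0}\|+t^2\sum_{k=0}^{n-k_0-1}\varepsilon_{n-k}(h_k).
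\]
\end{lem}

\begin{proof}
For $k_0\le m\le n$, let $Y_m=\sum_{r=k_0+1}^m\xi_r(th_{n-r})$ and:
\[
d_m=\E\big[e^{iY_m}\,\big|\,\ch_{k_0}\big]-\prod_{r=k_0+1}^me^{-\sigma(th_{n-r})^2/2}.
\]
Then $d_{k_0}=0$. For $m>k_0$, conditioning first on $\ch_{m-1}$ gives:
\[
d_m=\E\big[e^{iY_{m-1}}\Delta_m(th_{n-m})\,\big|\,\ch_{k_0}\big]+e^{-\sigma(th_{n-m})^2/2}\,d_{m-1}.
\]
So $\E|d_m|\le t^2\varepsilon_m(h_{n-m})+\E|d_{m-1}|$, and $\E|d_n|$ is bounded by the second term in the statement. Finally, $tN_n^{[k_0]}(\bF)-Y_n=t\,\xi_{k_0}(h_{n-k_0})$ by Lemma~\ref{lem:dec}. By \eqref{eq:L2}, replacing $Y_n$ by $tN_n^{[k_0]}(\bF)$ costs at most the first term.
\end{proof}

\subsection{Convergence in distribution}\label{sec:cv}

Now let $\sqrt2\,\alpha<1$. By \eqref{eq:erg}:
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\|h_k\|\le\sum_{\ell,r\ge0}\|A^rg_\ell\|\le M\sum_{\ell,r\ge0}2^{-\ell/2}(\sqrt2\,\alpha)^r\,\|f_\ell\|<\infty.
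\end{equation}
So $\|h_k\|\to0$, and $v_n$ converges to $\Sigma=\sum_{k\ge0}\sigma(h_k)^2<\infty$. Take $t=1$ in Lemma~\ref{lem:all}. By Lemma~\ref{lem:one}, each term $\varepsilon_{n-k}(h_k)$ tends to $0$ as $n\to\infty$ and is at most $C\|h_k\|^2$, so their sum tends to $0$ by dominated convergence. Applying this to the sequence $s\bF$, we get for every $s\in\R$:
\[
\E\big[e^{isN_n^{[k_0]}(\bF)}\,\big|\,\ch_{k_0}\big]\xrightarrow[n\to\infty]{L^1(\P)}e^{-s^2\Sigma/2}.
\]
By L\'evy's continuity theorem, $N_n^{[k_0]}(\bF)$ converges in distribution to $\mathcal N(0,\Sigma)$. As $B_n(\bF)$ is $\ch_{k_0}$-measurable, we also have:
\[
\E\big[e^{isN_n(\bF)}\big]=e^{-s^2\Sigma/2}\,\E\big[e^{isB_n(\bF)}\big]+o(1).
\]
Thus $N_n(\bF)$ has the same limit if and only if $\E[e^{isB_n(\bF)}]\to1$ for all $s$, that is, if and only if $B_n(\bF)\to0$ in probability.

\subsection{Identification of the variance}

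It remains to check that $\Sigma=\ssub(\bF)$. All the series below converge absolutely, by \eqref{eq:sum} and the bound $|b(g,h)|\le\|g\|\,\|h\|$. From \eqref{eq:sigma} and $h_{-1}=0$, we get:
\[
\Sigma=\sum_{k\ge0}\big(\|h_k\|^2-\|Ah_{k-1}\|^2\big)+\sum_{m\ge0}b(h_m,h_m).
\]
By \eqref{eq:h}, these two sums are respectively:
\begin{gather*}
\sum_{k\ge0}\|g_k\|^2+2\sum_{0\le\ell<k}\langle\mu,g_k\,A^{k-\ell}g_\ell\rangle,\\
\sum_{\ell,r\ge0}b(A^rg_\ell,A^rg_\ell)+2\sum_{0\le\ell<k,\ r\ge0}b(A^rg_k,A^{k-\ell+r}g_\ell).
\end{gather*}
Since $A^rg_\ell=2^{(r-\ell)/2}\cq^r\tilde f_\ell$, the first terms of the two lines add up to $\ssub_1(\bF)$, and the second terms to $2\ssub_2(\bF)$. This completes the proof of Theorem~\ref{th:sub}.\qed

\section{Proofs of Theorems \ref{th:crit} and \ref{th:super}}\label{sec:other}

Only the behavior of the deterministic sequence $(h_k)$ changes. Suppose that Assumption~\ref{hyp:gap} holds with $\rho=\sqrt2\,\alpha\ge1$. The series $\phi_j=\sum_{\ell\ge0}(2\alpha_j)^{-\ell}\crr_jf_\ell$ converges absolutely in $L^2(\mu)$, and $A\phi_j=\rho\theta_j\phi_j$. We claim that:
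\begin{equation}\label{eq:asym}
\rho^{-k}h_k=\sum_{j\in J}\theta_j^k\phi_j+e_k\qquad\text{with}\quad\lim_{k\to\infty}\|e_k\|=0.
\end{equation}
Indeed, $\rho^{-k}h_k=\sum_{\ell\le k}(2\alpha)^{-\ell}\alpha^{-(k-\ell)}\cq^{k-\ell}\tilde f_\ell$ by \eqref{eq:h}. So \eqref{eq:gap} gives:
\[
\|e_k\|\le\sum_{\ell\le k}(2\alpha)^{-\ell}\beta_{k-\ell}\|f_\ell\|+\sum_{\ell>k}(2\alpha)^{-\ell}\sum_{j\in J}\|\crr_jf_\ell\|,
\]
which tends to $0$ because $2\alpha>1$.

\subsection{The critical case}

Here $\rho=1$. By \eqref{eq:asym}, $(h_k)$ is the sum of a bounded sequence in a finite-dimensional space and of a sequence tending to $0$. It is therefore relatively compact in $L^2(\mu)$, and Lemma~\ref{lem:one} shows that $\eta_m=\sup_k\varepsilon_m(h_k)$ is finite and tends to $0$. For $t=n^{-1/2}$, the bound of Lemma~\ref{lem:all} is at most:
\[
Cn^{-1/2}\sup_k\|h_k\|+\frac1n\sum_{m=k_0+1}^n\eta_m\xrightarrow[n\to\infty]{}0.
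\]

To find the limit of $v_n/n$, consider the continuous Hermitian form:
\[
q(g,h)=\langle\mu,g\bar h\rangle-\langle\mu,Ag\,\overline{Ah}\rangle+b(g,\bar h).
\]
By \eqref{eq:sigma} and \eqref{eq:asym}, we have $\sigma(h_k)^2=\sum_{j,j'}(\theta_j\bar\theta_{j'})^kq(\phi_j,\phi_{j'})+o(1)$. The terms with $j\ne j'$ vanish in Ces\`aro mean. Since $\|A\phi_j\|=\|\phi_j\|$, we get:
\[
\lim_{n\to\infty}\frac{v_n}n=\sum_{j\in J}q(\phi_j,\phi_j)=\sum_{j\in J}b(\phi_j,\bar\phi_j)=\scrit(\bF),
\]
where the last equality comes from expanding $\phi_j=\sum_k2^{-k/2}\theta_j^{-k}\crr_jf_k$.

Replacing $\bF$ by $s\bF$, we deduce that $\E[\exp(isn^{-1/2}N_n^{[k_0]}(\bF))\,|\,\ch_{k_0}]$ converges in $L^1(\P)$ to $\exp(-s^2\scrit(\bF)/2)$ for all $s\in\R$. Both assertions of Theorem~\ref{th:crit} follow as in Section~\ref{sec:cv}.\qed

\subsection{The super-critical case}

Here $\rho>1$. We extend $\xi_m$ to complex functions by linearity, so that \eqref{eq:L2} (with a modulus) and Lemma~\ref{lem:dec} still hold. By \eqref{eq:L2}, the series
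\[
W_j(h)=\sum_{m\ge k_0}(\rho\theta_j)^{-m}\xi_m(h)
\]
converges absolutely in $L^2(\P)$, hence also a.s., and $W_j$ is a bounded linear map from $L^2(\mu)$ to $L^2(\P)$. Lemma~\ref{lem:dec}, applied to $(\crr_jf,0,0,\ldots)$, gives:
\[
(2\alpha_j)^{-n}M_{\G_n}(\crr_jf)=\sum_{m=k_0}^n(\rho\theta_j)^{-m}\xi_m(\crr_jf).
\]
This is a martingale, with limit $M_{\infty,j}(f)=W_j(\crr_jf)$. For a general $\bF$, Lemma~\ref{lem:dec} and \eqref{eq:asym} give:
\[
\rho^{-n}N_n^{[k_0]}(\bF)=\sum_{j\in J}\theta_j^n\sum_{m=k_0}^n(\rho\theta_j)^{-m}\xi_m(\phi_j)+\sum_{m=k_0}^n\rho^{-m}\xi_m(e_{n-m}).
\]
The last sum has $L^2(\P)$ norm at most $C\sum_{m\le n}\rho^{-m}\|e_{n-m}\|$, which tends to $0$. Up to an error tending to $0$ in $L^2(\P)$, the first one equals:
\[
\sum_{j\in J}\theta_j^n\,W_j(\phi_j)=\sum_{\ell\ge0}(2\alpha)^{-\ell}\sum_{j\in J}\theta_j^{n-\ell}M_{\infty,j}(f_\ell).
\]
This proves the convergence in Theorem~\ref{th:super}. Its last assertion follows from $N_n(\bF)=B_n(\bF)+N_n^{[k_0]}(\bF)$.\qed

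\end{document}
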